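# A short proof of the elimination criterion for imprimitive association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashitani and Kurihara proved that a commutative association scheme is imprimitive if and only if it is multivariate $P$-polynomial, or equivalently multivariate $Q$-polynomial, for a monomial order of elimination type. We give a one-page proof from the definitions and the spectral theorem. Monomial orders enter only through one lemma, which holds in every finite-dimensional commutative algebra and covers the $P$- and $Q$-cases at once. The proof uses no induction, no Krein parameters and no structure theory of closed subsets.

## 1. Introduction

Multivariate $P$- and $Q$-polynomial schemes for general monomial orders were defined by Bannai, Kurihara, Zhao and Zhu [BKZZ]. The main theorem of Higashitani and Kurihara is the following.

**Theorem** ([HK, Theorem 4.1]). *For a commutative association scheme $\mathfrak X$, not necessarily symmetric, the following are equivalent.*

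1. *$\mathfrak X$ is imprimitive.*
2. *$\mathfrak X$ is $\ell$-variate $P$-polynomial on some domain for a monomial order of $s$-elimination type, for some $1\le s<\ell$.*
3. *$\mathfrak X$ is $\ell^*$-variate $Q$-polynomial on some domain for a monomial order of $s^*$-elimination type, for some $1\le s^*<\ell^*$.*

The only earlier proof I know is the one in [HK]. It treats four implications, each resting on preliminary results, several of which are quoted from the literature.

**What is new.** The theorem is not new; the contribution is a simpler proof. Lemma 1 shows that, for any basis containing $1$ of any finite-dimensional commutative algebra, elimination orders detect exactly whether a nontrivial part of the basis spans a subalgebra. No positivity, involution or semisimplicity is needed. The theorem follows by applying this lemma to the two products on the Bose–Mesner algebra. The table shows what is removed, with lemma numbers referring to [HK].

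| Step | Used in [HK] | Used here |
|---|---|---|
| $1\Rightarrow2$ | Three cases, using the cosets of a closed subset (Lemmas 2.3, 2.6) | One inequality between exponents |
| $2\Rightarrow1$ | Induction along the monomial order (Lemma 2.16), a comparison of spans (Lemma 2.14), adjoints as polynomials in normal matrices | A dimension count; a finite regular preorder is symmetric |
| $1\Rightarrow3$ | Dual closed subsets and their cosets (§2.2, Lemma 2.6) | The same inequality; matrices with prescribed equal rows form an ideal |
| $3\Rightarrow1$ | Vanishing of Krein parameters (Lemma 2.18), a lemma of Curtin (Lemma 2.5), duality of closed subsets (§2.2) | The same dimension count; one interpolation |

**What is borrowed.** The labelling in the second half of Lemma 1 comes from [BKZZ]. The order there is the one used in [HK], a variant of the Bayer–Stillman elimination order [BS]. Lemma 2 and the idea of looking at repeated rows of an idempotent are classical, going back to Cameron, Goethals and Seidel [CGS]; see [BI, §II.9] and [DMM, §2.3]. We prove Lemma 2 in full, so no step is left to a citation.

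Section 3 contains the whole proof. Section 4 is a supplement, not needed for the theorem. It derives the companion results [HK, Theorems 4.6–4.8] by the same method.

## 2. Definitions

**Schemes.** A *commutative association scheme* on a set $X$ of $n$ points is a set of nonzero $0/1$ matrices $A_0=I,A_1,\dots,A_d$ indexed by $X$. The set is closed under transposition, its sum is the all-ones matrix $J$, and its complex span $\mathfrak A$ is a commutative algebra.

The space $\mathfrak A$ is also an algebra under the entrywise product $\circ$, with identity $J$. Each matrix in $\mathfrak A$ has constant diagonal, and it has constant row sums because it commutes with $J$. By the spectral theorem, $\mathfrak A$ has a basis of Hermitian matrices $E_0=J/n,E_1,\dots,E_d$ with
$$E_iE_j=\delta_{ij}E_i,\qquad \sum_jE_j=I.$$
Hence the ideals of $(\mathfrak A,\cdot)$ are exactly the spans of subsets of the $E_j$.

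The scheme is *imprimitive* if some $0/1$ matrix $N\in\mathfrak A$ other than $I$ and $J$ is the matrix of an equivalence relation $\sim$ on $X$.

This agrees with the definition in [HK]. There a nonempty index set $C$ is *closed* if the relation with matrix $\sum_{i\in C}A_i$ satisfies $z\sim x,\ z\sim y\Rightarrow x\sim y$. Taking $x=y$ gives $0\in C$, and taking $y=z$ then gives symmetry. So $C$ is closed exactly when $\sim$ is an equivalence relation.

**Orders.** A *monomial order* is a translation-invariant total order $\le$ on $\mathbb N^\ell$ with least element $0$. For $1\le s<\ell$, it is of *$s$-elimination type* if every vector whose first $s$ entries vanish is smaller than every vector whose first $s$ entries do not all vanish. We write $\epsilon_1,\dots,\epsilon_\ell$ for the unit vectors.

**Polynomial structures.** Let $B$ be a basis, containing $1$, of a finite-dimensional commutative algebra over a field. A *polynomial structure* on $B$ consists of

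- a monomial order on $\mathbb N^\ell$;
- a set $D\subset\mathbb N^\ell$ that contains every $\epsilon_i$ and is closed under decreasing entries;
- a bijective labelling $B=\{b_\alpha:\alpha\in D\}$.

With $g_i=b_{\epsilon_i}$ and $g^\alpha=\prod_i g_i^{\alpha_i}$, we require the following for all $\alpha\in D$ and all $i$.

**(P1)** $b_\alpha$ is a linear combination $v_\alpha(g)$ of the $g^\beta$ with $\beta\in D$ and $\beta\le\alpha$, in which $g^\alpha$ has nonzero coefficient.

**(P2)** $g_ig^\alpha$ is a linear combination of the $g^\beta$ with $\beta\in D$ and $\beta\le\alpha+\epsilon_i$.

Note that (P1) forces $b_0=1$.

A scheme is *$\ell$-variate $P$-polynomial* if the basis $\{A_i\}$ of $(\mathfrak A,\cdot)$ has such a structure. It is *$\ell$-variate $Q$-polynomial* if the basis $\{nE_j\}$ of $(\mathfrak A,\circ)$ has one. These are the definitions of [BKZZ] and [HK].

## 3. The proof

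Call a basis $B\ni1$ *imprimitive* if some set $C$ with $\{1\}\subsetneq C\subsetneq B$ spans a subalgebra.

**Lemma 1.** *A basis $B\ni 1$ of a finite-dimensional commutative algebra has a polynomial structure with an order of elimination type if and only if $B$ is imprimitive.*

*Proof.* Suppose $B$ has a structure whose order is of $s$-elimination type. Let $D_0$ be the set of $\alpha\in D$ whose first $s$ entries vanish, and put
$$U=\operatorname{span}\{g^\alpha:\alpha\in D_0\},\qquad C=\{b_\alpha:\alpha\in D_0\}.$$
If the first $s$ entries of a vector vanish, so do those of every smaller vector. Hence (P2) gives $g_iU\subset U$ for $i>s$, so $U$ is the subalgebra generated by $1,g_{s+1},\dots,g_\ell$. Likewise (P1) gives $C\subset U$. As $C$ is linearly independent and $\dim U\le|D_0|=|C|$, the set $C$ spans $U$. It contains $1$ and $g_\ell$ but not $g_1$, so $B$ is imprimitive.

Conversely, write $B=\{1,g_1,\dots,g_\ell\}$, where $C=\{1,g_{s+1},\dots,g_\ell\}$ spans a subalgebra and $1\le s<\ell$. Label $B$ by $D=\{0,\epsilon_1,\dots,\epsilon_\ell\}$. Order $\mathbb N^\ell$ by comparing the vectors
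$$(\alpha_1+\dots+\alpha_s,\ \ \alpha_1+\dots+\alpha_\ell,\ \ \alpha_1,\dots,\alpha_\ell)$$
lexicographically. This is a monomial order of $s$-elimination type. Condition (P1) is trivial, and (P2) asks only that $\epsilon_k\le\epsilon_i+\epsilon_j$ whenever $g_k$ occurs in the expansion of $g_ig_j$. The first two entries of the displayed vector show that
$$\epsilon_k<\epsilon_i+\epsilon_j\qquad\text{unless } k\le s<\min(i,j).$$
In the excluded case $g_k$ does not occur in $g_ig_j$, because $C$ spans a subalgebra. ∎

**Lemma 2** (classical). *The following are equivalent.*

- (a) *The scheme is imprimitive.*
- (b) *The basis $\{A_i\}$ of $(\mathfrak A,\cdot)$ is imprimitive.*
- (c) *The basis $\{nE_j\}$ of $(\mathfrak A,\circ)$ is imprimitive.*

*Proof.* (a)⇔(b). Let $C$ be a subset of $\{A_i\}$ containing $I$. Let $N$ be its sum and $\sim$ the reflexive relation with matrix $N$. The span of $C$ consists of the matrices in $\mathfrak A$ supported on $\sim$. Since the $A_i$ are nonnegative, this span is a subalgebra exactly when $N^2$ is supported on $\sim$, that is, when $\sim$ is transitive.

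In that case $\sim$ is also symmetric. Indeed, if $x\sim y$, then $\{z:y\sim z\}\subset\{z:x\sim z\}$. These sets have the same size, so they are equal and $y\sim x$. Finally, $N\ne I,J$ says exactly that $\{I\}\subsetneq C\subsetneq\{A_i\}$.

(a)⇒(c). Given $\sim$ with matrix $N\ne I,J$, put
$$W=\{M\in\mathfrak A:\text{ rows $x$ and $y$ of $M$ are equal whenever }x\sim y\}.$$
This space is closed under $\circ$ and under right multiplication by $\mathfrak A$. The latter makes it an ideal, so it is spanned by some of the $E_j$. It contains the independent matrices $J$ and $N$, but not $I$. This gives (c).

(c)⇒(a). Let $W$ be the subalgebra given by (c). Let $E$ be the sum of the $E_j$ in $W$, and let $c$ be its diagonal entry. Define an equivalence relation by $x\sim y$ if rows $x$ and $y$ of $E$ are equal, and let $N$ be its matrix. Since $E=EE^*$, the squared distance between these two rows is $2c-2\operatorname{Re}E_{xy}$. Hence
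$$x\sim y\iff E_{xy}=c.$$
Choose a polynomial that is $1$ at $c$ and $0$ at all other values of the entries of $E$. Applying it entrywise to $E$ gives $N$, so $N\in W\subset\mathfrak A$. Now $N\ne I$ because $I=\sum_jE_j\notin W$, and $N\ne J$ because $E$ is not a multiple of $E_0$. ∎

**Proof of the Theorem.** Statement 1 is (a). By Lemma 1, statement 2 is equivalent to (b), and statement 3 is equivalent to (c). Apply Lemma 2. ∎

## 4. Supplement: block and quotient schemes

Theorems 4.6–4.8 of [HK] describe the polynomial structures and ideals of block and quotient schemes. They are obtained there from an eigenmatrix criterion and vanishing ideals of finite point sets, and the proof of Theorem 4.7 is omitted as analogous. The dimension count of Lemma 1 gives all three together.

### Setting

Let $N=I_q\otimes J_p\in\mathfrak A$ be the matrix of a nontrivial equivalence relation, and put
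$$V=N\circ\mathfrak A,\qquad W=N\mathfrak A.$$
The subalgebras in Lemma 2(b) and (c) are exactly the spaces of these two forms. For $V$ this was shown in the proof. The space in (a)⇒(c) is $\{M\in\mathfrak A:NM=pM\}=N\mathfrak A$. The space in (c)⇒(a) is $E\mathfrak A$, and it equals $N\mathfrak A$ because it contains $N$ and $NE=pE$.

We use the standard description of the two derived schemes [BI, §II.9; DMM, §2.3]. Restriction to one equivalence class identifies $V$ with the Bose–Mesner algebra of the *block scheme*. The matrices in $W$ are the $\overline M\otimes J_p$ with $\overline M$ in the Bose–Mesner algebra of the *quotient scheme*. The map $\overline M\otimes J_p\mapsto\overline M$ preserves $\circ$, and $p$ times this map preserves the ordinary product.

The following notation treats both cases at once. From now on, juxtaposition denotes the product in the first row.

| | Case $P$ | Case $Q$ |
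|---|---|---|
| product | ordinary | $\circ$ |
| basis element $b\in B$ | $A_i$ | $nE_j$ |
| weight $w(b)$, extended linearly | row sum of $A_i$ | rank of $E_j$ |
| subalgebra $U$ | $V$ (block scheme) | $W$ (quotient scheme) |
| idempotent $e\in U$ | $N/p$ | $N$ |
| ideal $T=\mathfrak Ae$ | $W$ (quotient scheme) | $V$ (block scheme) |
| integer $r$ | $p$ | $q$ |

The set $B\cap U$ is the corresponding basis of the scheme attached to $U$. Its sum is $re$, and its elements satisfy $be=w(b)e$.

For the other product, $T$ is a unital subalgebra of $\mathfrak A\cong\mathbb C^{d+1}$, and $B$ is the coordinate basis up to a common scalar. So $T$ is spanned by the sums $t$ of the parts of a partition of $B$. The elements $t/r$ form the corresponding basis of the scheme attached to $T$, with weights $w(t)/r$.

For the trace inner product, multiplication by $e$ is the orthogonal projection onto $T$. The basis $B$ is orthogonal, with $\|b\|^2$ proportional to $w(b)$. So if $b$ lies in the part with sum $t$, then
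$$be=\frac{w(b)}{w(t)}\,t.\tag{$*$}$$

### The induced structures

Take a polynomial structure on $B$ with an order of $s$-elimination type. Choose $N$ so that $U$ is the subalgebra found in Lemma 1. Write exponents as $(\alpha,\beta)\in\mathbb N^s\times\mathbb N^{\ell-s}$ and variables as $(\xi,\eta)$. Give both factors the restricted order, and put $\omega=(w(g_{s+1}),\dots,w(g_\ell))$.

The order is of *$s$-block type* if $(\alpha',\beta')\le(\alpha,\beta)$ implies $\alpha'\le\alpha$. The *defining ideal* of the structure is $\mathcal I=\{f\in\mathbb C[\xi,\eta]:f(g)=0\}$. By [BKZZ], this is the ideal generated by the relations (P2), which is the definition used in [HK].

**Proposition 3.** *The following hold in both cases.*

(a) *The basis of $U$ has a polynomial structure on $\{\beta:(0,\beta)\in D\}$, with polynomials $v_{(0,\beta)}(0,\eta)$ and defining ideal $\mathcal I\cap\mathbb C[\eta]$.*

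(b) *If the order is of $s$-block type, then the basis of $T$ has a polynomial structure on $D'=\{\alpha:(\alpha,0)\in D\}$, given by*
$$b'_\alpha=\frac1r\sum_{\beta:(\alpha,\beta)\in D} b_{(\alpha,\beta)},\qquad
v'_\alpha(\xi)=\frac1r\sum_{\beta:(\alpha,\beta)\in D} v_{(\alpha,\beta)}(\lambda_1\xi_1,\dots,\lambda_s\xi_s,\omega),$$
*where $\lambda_i=w(g_i)/w(b'_{\epsilon_i})$. Its defining ideal is the image of $(\mathcal I+\langle\eta-\omega\rangle)\cap\mathbb C[\xi]$ under $\xi_i\mapsto\lambda_i\xi_i$.*

*Proof.* (a) As seen in Lemma 1, conditions (P1) and (P2) for exponents in $D_0$ and $i>s$ involve only exponents in $D_0$. They are therefore the required conditions for $U$. The relations among $g_{s+1},\dots,g_\ell$ form $\mathcal I\cap\mathbb C[\eta]$ by definition.

(b) For $\alpha\in D'$, let $F_\alpha$ be the span of the $g^{(\alpha',\beta)}$ with $(\alpha',\beta)\in D$ and $\alpha'\le\alpha$. Exactly as in Lemma 1, (P2) gives $UF_\alpha\subset F_\alpha$, and (P1) with a dimension count shows that the corresponding $b_{(\alpha',\beta)}$ form a basis of $F_\alpha$.

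Thus $b_{(\alpha,\beta)}e\in F_\alpha$. By $(*)$, every basis element in the same part as $b_{(\alpha,\beta)}$ has first index at most $\alpha$, and by symmetry exactly $\alpha$. So there are at least $|D'|$ parts. On the other hand, $g^{(\alpha,\beta)}e=\omega^\beta g^{(\alpha,0)}e$, so the $|D'|$ elements $g^{(\alpha,0)}e$ span $T$. Therefore these elements form a basis of $T$, and there is exactly one part for each $\alpha\in D'$. Its sum is $rb'_\alpha$.

Put $g'_i=b'_{\epsilon_i}$. By $(*)$ we have $g_ie=\lambda_ig'_i$ for $i\le s$, with $\lambda_i>0$. Multiplying (P1) by $e/r$ and summing over $\beta$ gives $b'_\alpha=v'_\alpha(g')$, with all exponents in $D'$ and at most $\alpha$. This is a triangular change between two bases of $T$, so its diagonal entries are nonzero. Hence (P1) holds for $T$. Multiplying (P2) for $(\alpha,0)$ and $i\le s$ by $e$ gives (P2) for $T$.

It remains to find the ideal. The kernel of $f\mapsto f(g)e$ contains $\mathcal I+\langle\eta-\omega\rangle$. For the converse, write $e=h(g_{s+1},\dots,g_\ell)$ with $h\in\mathbb C[\eta]$. Then $h(\omega)=1$, since $e=e^2=h(\omega)e$. If $f(g)e=0$, then
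$$f=fh+f(1-h)\in\mathcal I+\langle\eta-\omega\rangle.$$
Restricting to $\mathbb C[\xi]$ and using $g_ie=\lambda_ig'_i$ gives the stated ideal. ∎

Part (a) gives Theorems 4.7(i) and 4.6(ii) of [HK], and part (b) gives Theorems 4.6(i) and 4.7(ii). The statements about ideals are Theorem 4.8 in case $P$ and its dual in case $Q$.

## References

[BI] E. Bannai and T. Ito, *Algebraic Combinatorics I: Association Schemes*, Benjamin/Cummings, 1984.

[BKZZ] E. Bannai, H. Kurihara, D. Zhao and Y. Zhu, *Multivariate $P$- and/or $Q$-polynomial association schemes*, arXiv:2305.00707.

[BS] D. Bayer and M. Stillman, *A theorem on refining division orders by the reverse lexicographic order*, Duke Math. J. 55 (1987), 321–328.

[CGS] P. J. Cameron, J.-M. Goethals and J. J. Seidel, *The Krein condition, spherical designs, Norton algebras and permutation groups*, Indag. Math. 40 (1978), 196–206.

[DMM] E. R. van Dam, W. J. Martin and M. Muzychuk, *Uniformity in association schemes and coherent configurations: cometric Q-antipodal schemes and linked systems*, J. Combin. Theory Ser. A 120 (2013), 1401–1439.

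[HK] A. Higashitani and H. Kurihara, *Imprimitive association schemes and elimination theory*, arXiv:2603.20989 (2026).
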